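\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Finite measure and rectifiability of the free boundary in the penalized thin obstacle problem for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two-penalty boundary obstacle problem for an operator with Lipschitz coefficients and a penalty of any order $1<p<\infty$. For the zero obstacle we prove strong unique continuation, and we show that the whole free boundary is rectifiable and has locally finite $(n-2)$-dimensional Minkowski content. For general obstacles we obtain corresponding results at points of finite frequency. This extends a theorem of Danielli and Krummel to the sublinear range $1<p<2$ and strengthens it for $p\ge2$. The proofs rest on a correction of Almgren's frequency by a power of the Weiss energy, and on a packing estimate derived from the entropy along the heat flow.
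\end{abstract}

\section{Introduction}

This paper concerns the size and structure of the free boundary in the problem
\begin{equation}\label{pb}
\begin{aligned}
 \dv(A\nabla u)&=0 &&\text{in } B_1^+,\\
 a^{nn}\partial_n u&=k_+((u-h)^+)^{p-1}-k_-((u-h)^-)^{p-1} &&\text{on } B_1'.
\end{aligned}
\end{equation}
Here $n\ge2$, points are written $x=(x',x_n)$, and $\R^{n-1}$ is identified with $\{x_n=0\}$. For $x\in\R^{n-1}$ we denote by $B_r^+(x)$ and $S_r^+(x)$ the upper half-ball and half-sphere, and we put $B_r'(x)=B_r(x)\cap\R^{n-1}$. The center is omitted when it is the origin. Solutions are weak solutions in $W^{1,2}(B_1^+)$ of finite energy. The \emph{contact set} is $\Lambda(u)=\{x\in B_1':u(x)=h(x)\}$, and the \emph{free boundary} $\Sigma(u)$ is its boundary relative to $B_1'$.

Problem \eqref{pb} models flow through a semi-permeable wall and the control of a boundary temperature \cite{DL}. The functions $k_\pm$ are the conductivities in the two directions, and the flux is a power of the deviation from $h$. The following assumptions are in force throughout.

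\begin{hypothesis}\label{H1}
We have $1<p<\infty$. The matrix $A=[a^{ij}]$ is symmetric, uniformly elliptic and Lipschitz on $\overline{B_1^+}$, with $a^{in}=0$ on $B_1'$ for $i<n$. The functions $k_\pm\ge0$ are Lipschitz. If $p<2$, each of them is either identically zero or bounded below by a positive constant. Either $h=0$, in which case we set $\kappa=\infty$, or $A\in C^{\kappa-1,1}(\overline{B_1^+})$ and $h\in C^{\kappa,1}(\overline{B_1'})$ for an integer $\kappa\ge1$.
\end{hypothesis}

For $p\ge2$ this is the setting of Danielli and Krummel \cite{DK}, who built on the constant coefficient results of Danielli and Jain \cite{DJ}. Their main theorem \cite[Theorem 1.2]{DK} states that, for $p\ge2$, the free boundary points of frequency $\nu<\kappa$ whose blow-up has $d$ invariant directions lie in countably many $d$-dimensional $C^1$ manifolds. Danielli and Ognibene \cite{DO} proved unique continuation, a similar stratification and dimension bounds for a weighted version of the problem, again for $p\ge2$. These results do not bound the measure of the free boundary, and the range $1<p<2$ is left open in \cite{DO}.

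Several neighboring problems are better understood. The case $p=1$ is treated in \cite{ALP}. For $1\le p<2$ and the opposite sign of the nonlinearity, Tortone \cite{T}, following Soave and Terracini \cite{ST}, showed that the vanishing order is at most $1/(2-p)$. He stratified the nodal set below this order and bounded its dimension at this order. Vanishing orders of planar harmonic functions under a sublinear Robin condition are the subject of the recent preprint \cite{LTY}, and we claim no priority in that case. For the Signorini problem, finite measure and rectifiability are due to Focardi and Spadaro \cite{FS}, and to Andreucci, Focardi and Spadaro \cite{AFS} for Lipschitz coefficients. Both works use the monotonicity of the frequency and the method of Naber and Valtorta \cite{NV}.

The sublinear range is governed by the critical homogeneity
\[
 \beta=\frac1{2-p}\quad\text{if }p<2,\qquad\qquad\beta=\infty\quad\text{if }p\ge2 .
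\]
Where the solution vanishes faster than $r^\beta$, the penalty dominates under rescaling. There the derivative of Almgren's frequency contains a term of the wrong sign, and it is not even clear that the vanishing order is finite.

To state the results, let $v=u-\widetilde h$, where $\widetilde h$ is the extension of $h$ given by Lemma \ref{ext} ($\widetilde h=0$ if $h=0$). For $x\in B_1'$ put
\[
 M(x,r)=\Big(r^{-n}\int_{B_r^+(x)}v^2\Big)^{1/2},\qquad
 \cN(x)=\limsup_{r\to0}\frac{\log M(x,r)}{\log r},\qquad
 v_{x,r}(z)=\frac{v(x+rz)}{M(x,r)} .
\]
We call $\cN(x)$ the \emph{frequency} at $x$, and we let $\Sigma^*=\{x\in\Sigma(u):\cN(x)<\kappa+1\}$. A \emph{blow-up} at $x$ is a weak limit in $W^{1,2}_{\rm loc}(\overline{\R^n_+})$ of $v_{x,r_j}$ with $r_j\to0$. A point $x\in\Sigma^*$ belongs to $\Sigma^d$ if $d$ is the largest dimension of a subspace of $\R^{n-1}$ along which some blow-up at $x$ is invariant. We set $\Sigma^d_\nu=\Sigma^d\cap\{\cN=\nu\}$. For $p\ge2$ and $\nu<\kappa$ these are the strata of \cite{DK}. The measure bounds that we prove for a set $E\subset B_1'$ are
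\begin{equation}\label{mb}
 \cH^{n-1}\big(\{x\in\R^{n-1}:\dist(x,E)<r\}\big)\le Cr,\qquad \cH^{n-2}(E\cap B_r(y))\le Cr^{n-2},
\end{equation}
for all $y\in\R^{n-1}$ and $0<r\le1$, with $C$ independent of $y$ and $r$.

\begin{theorem}\label{thmA}
Let $1<p<\infty$ and $h=0$, let $u\not\equiv0$ solve \eqref{pb}, and let $K\subset B_1'$ be compact. There are $C,r_1>0$ such that $M(x,2r)\le CM(x,r)$ for all $x\in K$ and $r\le r_1$. Moreover, $\Lambda(u)\cap K$ satisfies \eqref{mb}. In particular, $u$ vanishes to infinite order at no point of $B_1'$, and $\Lambda(u)=\Sigma(u)=\Sigma^*$.
\end{theorem}

\begin{theorem}\label{thmB}
Let $1<p<\infty$ and let $u$ solve \eqref{pb}.
\begin{enumerate}
\item[(a)] Every blow-up at $x\in\Sigma^*$ is nonzero and homogeneous of degree $\cN(x)$. We have $\Sigma^*=\bigcup_{d=0}^{n-2}\Sigma^d$, and each $\Sigma^d$ is countably $d$-rectifiable.
\item[(b)] Let $K\subset B_1'$ be compact, $\sigma<\kappa+1$ and $c>0$. The set of $x\in\Lambda(u)\cap K$ such that $M(x,r)\ge cr^\sigma$ for all $r\le\frac14\dist(K,\partial B_1)$ satisfies \eqref{mb}.
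\item[(c)] If $p\ge2$, every point of $\Sigma^*$ has a neighborhood $K$ in $B_1'$ such that the whole set $\Lambda(u)\cap K$ satisfies \eqref{mb}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmC}
Let $x\in\Sigma^*$ and $\nu=\cN(x)$. Suppose that either $\nu<\beta$, or $\nu>\beta$ and $k_\pm>0$. Then $\nu$ is an integer, and the blow-up at $x$ is a unique polynomial. It is even in $x_n$ in the first case and odd in the second. For such $\nu$ and every $0<\alpha<\min\{1,|1-(2-p)\nu|\}$, the set $\Sigma_\nu^d$ is contained in a countable union of $d$-dimensional $C^{1,\alpha}$ submanifolds of $\R^{n-1}$.
\end{theorem}

For $p\ge2$, Theorem \ref{thmC} contains \cite[Theorem 1.2]{DK}, with $C^{1,\alpha}$ for every $\alpha<1$ in place of $C^1$ and with $\nu\le\kappa$ in place of $\nu<\kappa$. Theorem \ref{thmB}(c) adds finite measure near each of these points. At the points not covered by Theorem \ref{thmC} we do not prove uniqueness of blow-ups, and the covering by $C^1$ manifolds holds up to an $\cH^d$-null set.

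\begin{remark}
(i) Critical points can make up the whole free boundary, and their blow-ups need not be polynomials. Let $A=I$, $h=0$, $k_\pm=1$, $p<2$ and $\beta\notin\mathbb N$, and use polar coordinates $(\rho,\phi)$ in the $(x_1,x_n)$-plane. For a suitable $c>0$, a solution is given by $c\rho^\beta\cos\beta(\phi-\pi/2)$ if $\sin\beta\pi>0$, and by $c\rho^\beta\sin\beta(\phi-\pi/2)$ if $\sin\beta\pi<0$.

(ii) For smooth nonzero obstacles some restriction on the frequency is necessary. Let $\zeta\ge0$ be smooth on $\R^{n-1}$ and vanish exactly on a given closed set with empty interior. Take a smooth harmonic $u$ with $\partial_nu=e^{-(p-1)/\zeta}$ on $B_1'$, and put $h=u-e^{-1/\zeta}$ and $k_\pm=1$. Then $\Sigma(u)=\{\zeta=0\}\cap B_1'$.
\end{remark}

The proofs have two main ingredients. The first is the analysis of the frequency for $p<2$. A barrier shows that the term with the wrong sign is superlinear in the amplitude of the solution. Combined with a formula of Weiss type \cite{W}, this bounds the frequency, and it allows us to restore monotonicity by adding a power of the Weiss energy. As a result, the deviation of $v$ from homogeneity is square summable over all scales.

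The second ingredient is Lemma \ref{pack}, which converts such a bound into a packing estimate. Results of this kind go back to Bishop and Jones \cite{BJ} and were developed in \cite{NV,ENV}. The idea of controlling flatness by comparing homogeneity about different centers is taken from \cite{NV}. Our proof of the packing estimate uses neither a Reifenberg parametrization nor an induction on the frequency. It is based on the classical formulas for entropy and Fisher information along the heat flow, see \cite{V}. Entropy along a heat flow has also been used recently, for measures satisfying a first-order PDE, in \cite{DGPR}.

\subsection{Structure of the paper}
In Section 2 we subtract the obstacle and prove local estimates. Section 3 contains the formulas of Almgren and Weiss type. In Section 4 we bound the frequency for $p<2$, and in Section 5 we construct the corrected frequency and study blow-ups. Section 6 is devoted to the packing lemma. Theorems \ref{thmA} and \ref{thmB} are proved in Section 7, and Theorem \ref{thmC} in Section 8.

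\section{Normalized solutions}

By \cite[Theorem 4.1(a)]{DK}, which holds for all $p>1$, solutions of \eqref{pb} belong to $C^1(B_1^+\cup B_1')$. As in \cite{GP,DK}, we subtract an extension of the obstacle. It is convenient to use a single extension for all centers.

\begin{lemma}\label{ext}
Let $\kappa<\infty$. There is $\widetilde h\in C^{\kappa,1}(\R^n)$ such that $\widetilde h=h$ and $\partial_n\widetilde h=0$ on $B_1'$, and $|\dv(A\nabla\widetilde h)|\le Cx_n^{\kappa-1}$ in $B_1^+$.
\end{lemma}

\begin{proof}
We prescribe $h_j=\partial_n^j\widetilde h$ on $B_1'$, starting from $h_0=h$ and $h_1=0$. For $0\le j\le\kappa-2$, the expression $\partial_n^j\dv(A\nabla\widetilde h)$ is $a^{nn}\partial_n^{j+2}\widetilde h$ plus a sum of products. Each product consists of a derivative of $A$ of order at most $j+1$ and a derivative of $\widetilde h$ of order at most $j+2$, with at most $j+1$ differentiations in $x_n$. Requiring the expression to vanish on $B_1'$ determines $h_{j+2}$, and inductively $h_j\in C^{\kappa-j,1}$. By Taylor's formula, the $h_j$ and their tangential derivatives form a Whitney field of class $C^{\kappa,1}$ on $\overline{B_1'}$. Whitney's theorem \cite[Ch.~VI, Theorem 4]{St} provides $\widetilde h$. The last bound is immediate if $\kappa=1$, and otherwise follows from Taylor's formula in $x_n$.
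\end{proof}

Put $f=-\dv(A\nabla\widetilde h)$ and $F(x,t)=\frac1p\big(k_+(x)(t^+)^p+k_-(x)(t^-)^p\big)$. Then
\begin{equation}\label{veq}
 \dv(A\nabla v)=f\ \text{ in }B_1^+,\qquad a^{nn}\partial_nv=\partial_tF(x,v)\ \text{ on }B_1',
\end{equation}
and $\Lambda(u)=\{v=0\}\cap B_1'$. Note that $t\,\partial_tF=pF\ge0$. We write
\[
 [f]_{x,r}=r^2\|f\|_{L^\infty(B_r^+(x))},
\]
so that $[f]_{x,r}\le Cr^{\kappa+1}$, and $[f]_{x,r}=0$ if $h=0$.

\begin{lemma}\label{local}
Let $x\in B_1'$, $B_{2r}^+(x)\subset B_1^+$ and $\mathsf m=M(x,2r)+[f]_{x,2r}$. Then
\begin{enumerate}
\item[(a)] $\sup_{B_r^+(x)}v^\pm\le C\big(r^{-n/2}\|v^\pm\|_{L^2(B_{2r}^+(x))}+[f]_{x,2r}\big)$;
\item[(b)] $\int_{B_r^+(x)}|\nabla v|^2+\int_{B_r'(x)}F(\cdot,v)\le Cr^{n-2}\mathsf m^2$;
\item[(c)] if $p<2$, then $|\partial_tF(x,v(x))|\le C\mathsf m/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Test \eqref{veq} with $\pm\zeta\min\{v^\pm/\epsilon,1\}$, where $0\le\zeta\in C_c^1(B_1^+\cup B_1')$, and let $\epsilon\to0$. This gives $\int A\nabla v^\pm\cdot\nabla\zeta\le\int|f|\zeta$. Hence the even reflections of $v^\pm$ are subsolutions, and (a) follows from \cite[Theorem 8.17]{GT}. Testing with $\zeta^2v$ gives (b).

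For (c), let $\psi(z)=\psi_0((z-x)/r)$, where $\psi_0(z)=|z'|^2+C'(1-e^{-C''z_n})$. Choosing first $C''$ and then $C'$ large, we have $\dv(A\nabla\psi)\le-r^{-2}$ in $B_r^+(x)$ and $\psi\ge1$ on $S_r^+(x)$. Let $\mathsf m'=\sup_{B_r^+(x)}|v|+[f]_{x,r}\le C\mathsf m$, and suppose $v(x)>0$. The function $v-\mathsf m'\psi$ is a subsolution, is nonpositive on $S_r^+(x)$, and is positive at $x$. It therefore attains its maximum at some $z\in B_r'(x)$. There $v(z)\ge v(x)$ and $\partial_nv(z)\le\mathsf m'\partial_n\psi(z)\le C\mathsf m/r$. Since $k_+(x)\le Ck_+(z)$,
\[
 k_+(x)v(x)^{p-1}\le Ck_+(z)v(z)^{p-1}\le C\mathsf m/r .
\]
The case $v(x)<0$ is symmetric.
\end{proof}

Sections 3--5 and the lemmas of Section 7 are set in the following framework.

\begin{hypothesis}\label{H2}
The set $E\subset B_1'$ is compact and $0<\bar r\le\frac14\dist(E,\partial B_1)$. There is a continuous $\omega>0$ on $(0,\bar r]$ such that $M(x,r)\ge\omega(r)$ for $x\in E$ and $r\le\bar r$. Either $f=0$, or $\omega(r)=cr^\sigma$ with $\sigma<\kappa+1$.
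\end{hypothesis}

Put $\eps=1$ in the first case and $\eps=\min\{1,\kappa+1-\sigma\}$ in the second. Then
\begin{equation}\label{fM}
 [f]_{x,r}\le Cr^\eps M(x,r)\qquad(x\in E,\ r\le\bar r).
\end{equation}
From now on, constants may depend on $v$ and on the data in Hypotheses \ref{H1} and \ref{H2}. They never depend on the point $x\in E$ or on the radius.

\section{Formulas of Almgren and Weiss type}

Fix $x\in E$ and use the coordinates $z\mapsto x+A(x)^{1/2}z$, which we call \emph{normalized}. Since $A(x)$ is block diagonal, they preserve the half-space, the form of \eqref{veq} and our hypotheses, up to uniform constants. We may thus assume that the center is $0$ and $A(0)=I$, and we drop the center from the notation. All radii are at most a small constant $r_0$. A dot denotes $d/ds$, where $s=\log r$.

Following \cite{GL,GSVG,DK}, let $\mu=Az\cdot z/|z|^2$ and $Z=Az/\mu$. Then
\[
 \mu=1+O(|z|),\qquad Z\cdot z=|z|^2,\qquad \nabla Z=I+O(|z|),\qquad Z_n=0\ \text{ on }\R^{n-1}.
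\]
Define
\begin{gather*}
 H=r^{1-n}\!\int_{S_r^+}\mu v^2,\qquad I=r^{1-n}\!\int_{S_r^+}\mu\,v\,Z\cdot\nabla v,\qquad J=r^{1-n}\!\int_{S_r^+}\mu\,(Z\cdot\nabla v)^2,\\
 G=r^{2-n}\!\int_{B_r'}F(\cdot,v),\qquad D=r^{2-n}\!\int_{B_r^+}A\nabla v\cdot\nabla v+2G .
\end{gather*}
The functions $H$ and $D$ are locally Lipschitz. The next identities are essentially those of \cite[Section 6]{DK}. We keep the term $2G$, which is not needed there.

\begin{lemma}
For a.e.\ $r$,
\begin{align}
 \dot H&=2I+O(r)H,\label{dH}\\
 I&=D+(p-2)G+r^{2-n}\int_{B_r^+}fv,\label{ID}\\
 \dot D&=2J+2G+O(r)D-2r^{2-n}\int_{B_r^+}f\,Z\cdot\nabla v+2r^{2-n}\int_{B_r'}Z\cdot(\nabla_xF)(\cdot,v).\label{dD}
\end{align}
\end{lemma}

\begin{proof}
We have $\int_{S_r^+}\mu v^2=\int_{B_r^+}\dv(v^2Az/|z|)$ and $\dv(Az/|z|)=(n-1)/|z|+O(1)$. Differentiation gives \eqref{dH}. Identity \eqref{ID} follows on testing \eqref{veq} with $v$ in $B_r^+$.

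By convexity, $v$ locally minimizes $\int(A\nabla w\cdot\nabla w+2fw)+2\int_{B_1'}F(\cdot,w)$. Inner variations along a compactly supported Lipschitz field $\zeta$ with $\zeta^n=0$ on $\R^{n-1}$ give
\begin{multline*}
 \int\Big(A\nabla v\cdot\nabla v\,\dv\zeta-2a^{ij}\partial_jv\,\partial_kv\,\partial_i\zeta^k+(\zeta\cdot\nabla a^{ij})\partial_iv\,\partial_jv-2f\,\zeta\cdot\nabla v\Big)\\
 +2\int_{B_1'}\big(F\,\dv'\zeta+\zeta\cdot\nabla_xF\big)=0,
\end{multline*}
where $\dv'$ is the divergence in $\R^{n-1}$. Take $\zeta=\chi(|z|)Z$ and let $\chi$ tend to the indicator of $[0,r]$. We obtain
\begin{multline*}
 r\int_{S_r^+}A\nabla v\cdot\nabla v+2r\int_{\partial B_r'}F=r^{n-2}\big((n-2)D+2G+2J+O(r)D\big)\\
 -2\int_{B_r^+}f\,Z\cdot\nabla v+2\int_{B_r'}Z\cdot\nabla_xF .
\end{multline*}
The left-hand side equals $r^{n-2}(\dot D+(n-2)D)$, and \eqref{dD} follows.
\end{proof}

\begin{lemma}\label{solid}
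For $\rho\le r$ we have $H(\rho)+M(\rho)^2\le CH(r)+C[f]_r^2$. Consequently, if $r_0$ is small,
\begin{equation}\label{fH}
 H(r)>0,\qquad [f]_r\le Cr^\eps H(r)^{1/2},
\end{equation}
and $H(\rho)+M(\rho)^2\le CH(r)$.
\end{lemma}

\begin{proof}
Let $H^*=\sup_{\rho\le r}H(\rho)$, so that $M(\rho)^2\le CH^*$. Since $D\ge2G$, identity \eqref{ID} gives $I(\rho)\ge-C(\rho/r)^2[f]_r\sqrt{H^*}$. Integrating \eqref{dH}, we find $H^*\le CH(r)+C[f]_r\sqrt{H^*}$, which is the first claim. By \eqref{fM}, $M(r)^2\le CH(r)+Cr^{2\eps}M(r)^2$. The last term can be absorbed, and the remaining claims follow.
\end{proof}

We now introduce
\[
 N=\frac DH,\qquad \Phi=\frac IH,\qquad g=\frac GH\in\Big[0,\frac N2\Big],\qquad \delta=\frac JH-\Phi^2\ge0 .
\]
For every $\lambda\in\R$,
\begin{equation}\label{defect}
 r^{1-n}\int_{S_r^+}\mu\,(Z\cdot\nabla v-\lambda v)^2=H\big(\delta+(\Phi-\lambda)^2\big).
\end{equation}
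By \eqref{fH} and the Cauchy--Schwarz inequality, the terms containing $f$ in \eqref{ID} and \eqref{dD} are $O(r^\eps)H$ and $O(r^\eps)(D+H)$, respectively. If $p<2$, then $|\nabla_xF|\le CF$, so the last term of \eqref{dD} is $O(r)D$. If $p\ge2$, then $F+|\nabla_xF|\le Cv^2$, so by the trace inequality both this term and $G$ are $O(r)(D+H)$. In all cases $\Phi=N+(p-2)g+O(r^\eps)$. Since $\dot N=\dot D/H-N\dot H/H$, we arrive at
\begin{equation}\label{dN}
 \dot N\ge2\delta+2g\big(1+(p-2)\Phi\big)-Cr^\eps(1+N).
\end{equation}
Set $\widehat N=e^{Lr^\eps}(N+1)-1$, where $L$ is a large constant. We choose $r_0$ after $L$, so that $e^{Lr_0^\eps}\le3/2$.

\begin{lemma}\label{super}
If $p\ge2$, then $\frac{d}{ds}\widehat N\ge2\delta$ and $|\Phi-\widehat N|\le Cr^\eps(1+\widehat N)$.
\end{lemma}

\begin{proof}
We have $\Phi\ge-Cr^\eps$, so the second term on the right of \eqref{dN} is nonnegative for small $r$. The third is compensated by the exponential factor. The last claim follows from $g\le Cr(1+N)$.
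\end{proof}

In the rest of this section $p<2$. We regard all quantities as functions of $s\le s_0=\log r_0$, and we put
\[
 X=\widehat N-\beta,\qquad\tau=\Phi-\beta,\qquad\gamma=(2-p)e^{Lr^\eps}g,\qquad\xi=X-\tau-\gamma .
\]
Define the \emph{amplitude} $Y$ by $\dot Y=2\tau Y$ and $Y(s_0)=r_0^{-2\beta}H(r_0)$. By \eqref{dH}, $Y$ is comparable to $r^{-2\beta}H$. The \emph{Weiss energy} is $W=XY$, so that $W\le Cr^{-2\beta}(D+H)$.

\begin{lemma}\label{weiss}
Let $p<2$. For suitable $L$ and $r_0$,
\begin{equation}\label{sys}
 0\le\xi\le Cr^\eps(1+N),\qquad\dot X\ge2\delta-2\gamma\tau+r^\eps,\qquad\dot W\ge Y(2\delta+\tau^2).
\end{equation}
In particular $W$ is nondecreasing and $W\le C$. Moreover, there is $X_0\ge1$ such that
\begin{equation}\label{large}
 X/4\le\tau\le X,\qquad\gamma\le X,\qquad\dot W\ge XW/16\qquad\text{wherever }X\ge X_0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\xi=(e^{Lr^\eps}-1)\big(N+1-(2-p)g\big)+O(r^\eps)$, where the error does not depend on $L$ and $N+1-(2-p)g\ge1$. This gives the first claim for large $L$. The second is \eqref{dN}, because $1+(p-2)\Phi=-(2-p)\tau$. Hence
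\[
 \dot W=Y(\dot X+2X\tau)\ge Y\big(2\delta+2\tau^2+2\tau\xi+r^\eps\big).
\]
If $\tau\ge0$, the third claim follows at once. In general $\tau\ge pN/2-C$. So if $\tau<0$, then $N\le C$, and $2\tau\xi\ge-\tau^2-Cr^{2\eps}\ge-\tau^2-r^\eps$ for small $r_0$. Next, $W(s_0)\le C$ by Lemma \ref{local}. Finally, $\tau\ge N/2-C\ge X/3-C$, which together with $X=\tau+\gamma+\xi$ gives \eqref{large}.
\end{proof}

Since $\frac d{ds}\sqrt Y=\tau\sqrt Y$ and $Y\tau^2\le\dot W$, we also have
\begin{equation}\label{sqrtY}
 \sqrt{Y(t)}\le\sqrt{Y(s)}+\sqrt{(t-s)(W(t)-W(s))}\qquad(s\le t\le s_0).
\end{equation}

\section{Growth rates at free boundary points}

Throughout this section $p<2$. Our goal is a uniform bound for $N$. Put
\[
 p'=\frac p{p-1}>2,\qquad\theta=\frac{p'}2-1>0,\qquad b_0=p'\Big(1+\frac n2\Big),\qquad a=\frac\theta{b_0+1}.
\]
We first show that the bad term in \eqref{sys} is superlinear in the amplitude.

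\begin{lemma}\label{superlin}
If $s<t\le\min\{s+1,s_0\}$, then $\gamma(s)Y(s)\le C(t-s)^{-b_0}Y(t)^{1+\theta}$.
\end{lemma}

\begin{proof}
Let $\rho=e^s$ and $r=e^t$. Apply Lemma \ref{local}(c) at the points of $B_\rho'$, with radius $(r-\rho)/2\ge r(t-s)/4$. By Lemma \ref{solid},
\[
 |\partial_tF(\cdot,v)|\le C(t-s)^{-1-n/2}r^{\beta-1}Y(t)^{1/2}\quad\text{on }B_\rho' .
\]
Hypothesis \ref{H1} gives $F\le C|\partial_tF|^{p'}$, and $p'(\beta-1)=2\beta-1$. Therefore $G(\rho)\le C(t-s)^{-b_0}r^{2\beta}Y(t)^{1+\theta}$. It remains to note that $\gamma Y\le C\rho^{-2\beta}G$.
\end{proof}

The loss $(t-s)^{-b_0}$ is handled by discarding a small set of scales, as in Borel's lemma on increasing functions.

\begin{lemma}\label{recip}
Let $X^*=\max\{X,X_0\}$. There is $C_1$ such that, if $s\le t\le s_0$ and $W(t)>0$,
\[
 1/X^*(t)\le1/X^*(s)+C_1W(t)^a .
\]
\end{lemma}

\begin{proof}
Let $U=\{s\le t:X(s)>X_0\}$. By \eqref{sys} and \eqref{large}, $\frac d{ds}(1/X)\le2\gamma/X$ on $U$. So it suffices to prove $\int_U\gamma/X\,ds\le CW(t)^a$.

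Put $w_j=2^{-j}W(t)$ for $j\ge0$. When it is nonempty, $\{s\le t:w_{j+1}<W(s)\le w_j\}$ is an interval containing its right endpoint $t_j$. Let $U_j$ be its intersection with $U$. The sets $U_j$ cover $U$. By \eqref{large}, $|U_j|\le16\log2$ and $\gamma/X\le1$ on $U_j$. We claim that
\[
 \int_{U_j}\gamma/X\,ds\le Cw_j^a ,
\]
which gives the lemma on summing over $j$.

The claim is clear if $w_j\ge1$, so let $w_j<1$. The part of $U_j$ in $[t_j-w_j^a,t_j]$ contributes at most $w_j^a$. For any other $s\in U_j$, let $s'=s+w_j^a\le t_j$. Since $Y(s)\le W(s)\le W(s')\le w_j$, inequality \eqref{sqrtY} gives $Y(s')\le4w_j$. By Lemma \ref{superlin},
\[
 \frac{\gamma(s)}{X(s)}=\frac{\gamma(s)Y(s)}{W(s)}\le Cw_j^{\theta-ab_0}=Cw_j^a ,
\]
and the claim follows.
\end{proof}

The next lemma says that the amplitude cannot collapse within a bounded number of scales.

\begin{lemma}\label{ucp}
For all $T,\eta>0$ there is $\eta'>0$, independent of $x\in E$, such that $W(s)\ge0$ and $Y(s)\le\eta'$ imply $s+T+3\le s_0$ and $W(s+T)<\eta$.
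\end{lemma}

\begin{proof}
Consider centers $x_j\in E$ and radii $r_j=e^{s_j}$ with $W(s_j)\ge0$ and $Y(s_j)\to0$, these quantities being computed at $x_j$. It suffices to show that $s_j\to-\infty$ and $W(s_j+T)\to0$. The first assertion follows from $Y\ge cM^2$ and the lower bound in Hypothesis \ref{H2}.

Let $R=e^{T+3}$. By \eqref{sqrtY} and $W\le C$, we have $Y(s_j+T+3)\le C$. In the coordinates normalized at $x_j$, put $v_j(z)=r_j^{-\beta}v(r_jz)$. By Lemma \ref{solid}, these functions are bounded in $L^2(B_R^+)$ and tend to $0$ in $L^2(B_1^+)$. Their equations have coefficients tending to the identity and, by \eqref{fH}, right-hand sides tending uniformly to $0$. By interior estimates, every subsequence has a further subsequence converging locally uniformly in $B_R^+$ to a harmonic function. This function vanishes in $B_1^+$, hence identically. By Lemma \ref{local}(a) the $v_j$ are uniformly bounded in $B_{R/2}^+$, so $v_j\to0$ in $L^2(B_{R/2}^+)$. Lemma \ref{local}(a),(b) now gives $r^{-2\beta}(D+H)\to0$ at $r=e^Tr_j$. Thus $W(s_j+T)\to0$.
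\end{proof}

\begin{theorem}\label{bounded}
We have $N(r)\le C$ for all $x\in E$ and $r\le r_0$.
\end{theorem}

\begin{proof}
Define $\eta$ and $T$ by $C_1\eta^a=1/(4X_0)$ and $aT=16(1+C_1)\eta^a$, and take $\eta'$ from Lemma \ref{ucp}. Suppose that $X(s)=1/\epsilon$ for some $s$, with $\epsilon>0$ so small that
\[
 \epsilon<1/(4X_0),\qquad\epsilon^{1/a}<\min\{\eta,\eta'\},\qquad\epsilon W(s_0)\le\eta' .
\]
We derive a contradiction, which bounds $X$ and hence $N$. Note that $W>0$ on $[s,s_0]$. By Lemma \ref{recip},
\begin{equation}\label{forced}
 X(t)>X_0\quad\text{and}\quad1/X(t)\le\epsilon+C_1W(t)^a\qquad\text{if }s\le t\le s_0\text{ and }W(t)\le\eta .
\end{equation}
Let $s'$ be the first $t\in[s,s_0]$ with $W(t)\ge\epsilon^{1/a}$, or $s'=s_0$ if there is none. If $s'=s$, then $Y(s')=\epsilon W(s)\le\eta'$. Otherwise $W(s')\le\epsilon^{1/a}$, and \eqref{forced} gives $Y(s')\le W(s')\le\eta'$.

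Lemma \ref{ucp} therefore shows that $s'+T<s_0$ and that $\epsilon^{1/a}\le W<\eta$ on $[s',s'+T]$. On this interval $1/X\le(1+C_1)W^a$ by \eqref{forced}, so by \eqref{large}
\[
 \frac d{ds}W^a\ge\frac a{16}XW^a\ge\frac a{16(1+C_1)} .
\]
Thus $W(s'+T)^a\ge\eta^a$, a contradiction.
\end{proof}

\section{A corrected frequency and blow-ups}

We return to general $p>1$. By Lemma \ref{super} and Theorem \ref{bounded}, $N$ and $|\Phi|$ are uniformly bounded. For $p\ge2$ we use here that $N(r_0)\le C$, by Lemmas \ref{local} and \ref{solid} and Hypothesis \ref{H2}.

\begin{theorem}\label{corrected}
For each $x\in E$ there is a locally absolutely continuous function $\ell$ on $(0,r_0]$ with $|\ell|\le C$ and
\[
 \int_0^{r_0}\big(\delta+(\Phi-\ell)^2+|\dot\ell|\big)\frac{dr}r\le C .
\]
\end{theorem}

\begin{proof}
If $p\ge2$, take $\ell=\widehat N$ and use Lemma \ref{super}.

Let $p<2$. Since $\tau$ is bounded, $Y(s+1)\le CY(s)$, and Lemma \ref{superlin} gives $\gamma\le C_2Y^\theta$ for $s\le s_0-1$. After increasing $C_2$ this holds for all $s\le s_0$, because $\gamma\le C$ and $Y\ge c$ on $[s_0-1,s_0]$. Also $0\le\xi\le Cr^\eps$. Define
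\[
 \vartheta=\frac\theta{1+\theta},\qquad V=C_3(W^+)^\vartheta,\qquad b=X-\min\{X^+,V\},\qquad\ell=\beta+b,
\]
where $C_3^{1+\theta}=2C_2$. Since $W$ is monotone and locally absolutely continuous, so is $V$. The functions $V$ and $b$ are bounded, $\Phi-\ell=\tau-b$, and by \eqref{sys}
\begin{equation}\label{dV}
 \dot V\ge\vartheta\,\frac VX\,(2\delta+\tau^2)\qquad\text{where }X>0 .
\end{equation}
We claim that, almost everywhere,
\begin{equation}\label{lyap}
 \delta+(\tau-b)^2\le\dot b+C\dot V+Cr^\eps .
\end{equation}

\emph{Case 1: $X\le0$.} Here $b=X$ and $\tau\le-\gamma$, so $\dot b\ge2\delta+2\gamma^2$. Moreover $(\tau-b)^2=(\gamma+\xi)^2\le2\gamma^2+Cr^\eps$.

\emph{Case 2: $0<X\le V$.} Here $b=0$, and $\dot b=0$ almost everywhere on this set. So \eqref{lyap} follows from \eqref{dV}.

\emph{Case 3: $X>V$.} Then $Y=W/X<W^{1-\vartheta}/C_3$. Since $\theta(1-\vartheta)=\vartheta$,
\[
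 \gamma\le C_2C_3^{-\theta}W^\vartheta=V/2\le X/2 .
\]
If $\xi\le X/4$, then $\tau\ge X/4$, and \eqref{dV} gives $VX\le C\dot V$. Otherwise $VX\le16\xi^2\le Cr^\eps$. In either case $VX\le C\dot V+Cr^\eps$. Now $b=X-V$ and $\tau\le X$, so
\[
 \dot b\ge2\delta-VX-\dot V,\qquad(\tau-b)^2=(V-\gamma-\xi)^2\le2VX+Cr^\eps .
\]
This proves \eqref{lyap}.

In particular $\dot b\ge-C\dot V-Cr^\eps$, whence $|\dot b|\le\dot b+C\dot V+Cr^\eps$. Integrating this inequality and \eqref{lyap} in $s$ completes the proof.
\end{proof}

In the original coordinates, we measure the deviation from homogeneity by
\[
 \Theta(x,r)=\min_{\lambda\in\R}\int_{B_1^+}(z\cdot\nabla v_{x,r}-\lambda v_{x,r})^2 .
\]

\begin{corollary}\label{dini}
There is $r_1>0$ such that for all $x\in E$ and $r\le2r_1$,
\[
 M(x,2r)\le CM(x,r),\qquad\int_{B_1^+}|\nabla v_{x,r}|^2\le C,\qquad\int_0^{r_1}\Theta(x,\rho)\frac{d\rho}\rho\le C .
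\]
The upper limit defining $\cN(x)$ is a limit and equals $\ell(0^+)$. Every blow-up at $x$ is homogeneous of degree $\cN(x)$.
\end{corollary}

\begin{proof}
We first work in normalized coordinates. Since $\Phi$ is bounded, \eqref{dH} shows that $H$ is doubling, and with Lemma \ref{solid} that $H$ is comparable to $M^2$. The gradient bound is $N\le C$. The limit $\ell(0^+)$ exists, and $\Phi-\ell\in L^2(ds)$. Integrating \eqref{dH} therefore gives $\log H/\log r\to2\ell(0^+)$.

Now integrate \eqref{defect} over radii $\rho<r$, with $\lambda=\ell(r)$. Use $|Z-z|\le C|z|^2$, $H(\rho)\le CM(r)^2$ and $(\ell(\rho)-\ell(r))^2\le C\int_\rho^r|\dot\ell(t)|\,dt/t$. By Fubini's theorem,
\begin{multline*}
 \frac{r^{-n}}{M(r)^2}\int_{B_r^+}(z\cdot\nabla v-\ell(r)v)^2\\
 \le Cr^2+C\int_0^r\Big(\frac\rho r\Big)^n\big(\delta+(\Phi-\ell)^2+|\dot\ell|\big)(\rho)\,\frac{d\rho}\rho .
\end{multline*}
By Theorem \ref{corrected}, the right-hand side tends to $0$ with $r$, and its integral with respect to $dr/r$ is at most $C$. The operator $z\cdot\nabla$ is invariant under linear maps, and by doubling we may pass between balls and ellipsoids. All the assertions follow.
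\end{proof}

We record the resulting compactness. Let $x_j\in E$, $x_j\to x_0$ and $r_j\to0$. Then a subsequence of $v_{x_j,r_j}$ converges weakly in $W^{1,2}(B_R^+)$ and strongly in $L^2(B_R^+)$ for every $R$, and locally uniformly in the open half-space. By \eqref{fM}, the limit $w$ satisfies
\begin{equation}\label{limit}
 a^{ij}(x_0)\partial_{ij}w=0\ \text{ in }\R^n_+,\qquad\|w\|_{L^2(B_1^+)}=1 .
\end{equation}

\section{A packing lemma}

This section is independent of the preceding ones. A set is \emph{countably $d$-rectifiable} if it is covered, up to an $\cH^d$-null set, by countably many $d$-dimensional $C^1$ submanifolds.

\begin{lemma}\label{pack}
Let $0\le d<m$ be integers, let $E\subset\R^m$ be compact, and let $\Gamma,r_*>0$. Let $\Theta:E\times(0,\infty)\to[0,\infty)$ be a Borel function with
\[
 \int_0^\infty\Theta(y,R)\,\frac{dR}R\le\Gamma\qquad\text{for every }y\in E .
\]
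Suppose that for each $x\in E$ and $r\le r_*$ there is an orthogonal projection $\Pi_{x,r}$ of rank $m-d$ such that
\begin{equation}\label{pair}
 |\Pi_{x,r}(y_1-y_2)|^2\le r^2\sum_{i=1}^2\Big(\frac{R_i}r\Big)^\Gamma\Theta(y_i,R_i)
\end{equation}
whenever $y_i\in E$ and $R_i\ge r+|y_i-x|$. Then for $r\le\rho\le r_*$, every $r$-separated subset of $E$ contained in a ball of radius $\rho$ has at most $C(m,\Gamma)(\rho/r)^d$ points. Moreover, $E$ is countably $d$-rectifiable.
\end{lemma}

\begin{proof}
The hypotheses are scale invariant. So let $\rho=1\le r_*$, and let $y_1,\dots,y_k\in E\cap B_1$ be $r$-separated. With $\mathcal G_t(z)=(2\pi t)^{-m/2}e^{-|z|^2/2t}$, put
\[
 \varrho_t(z)=\frac1k\sum_{i=1}^k\mathcal G_t(z-y_i),\qquad\mathcal S(t)=-\int\varrho_t\log\varrho_t,\qquad\mathcal I(t)=\int\varrho_t|\nabla\log\varrho_t|^2 .
\]
We have $\partial_t\varrho=\frac12\Delta\varrho$, and consequently
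$(\partial_t-\frac12\Delta)(\varrho|\nabla\log\varrho|^2)=-\varrho|\nabla^2\log\varrho|^2$. This yields the classical identities
\[
 \mathcal S'=\tfrac12\mathcal I,\qquad\mathcal I=-\int\varrho\,\Delta\log\varrho,\qquad\mathcal I'=-\int\varrho\,|\nabla^2\log\varrho|^2 .
\]
The integrations by parts are justified because $\varrho$ is a finite sum of Gaussians and the derivatives of $\log\varrho$ grow at most polynomially.

Let $w_i(z)=\mathcal G_t(z-y_i)/(k\varrho_t(z))$, so that $\sum w_i=1$. Direct differentiation gives
\[
 \mathsf B:=-t\nabla^2\log\varrho=\mathrm{Id}-\frac1{2t}\sum_{i,j}w_iw_j\,(y_i-y_j)\otimes(y_i-y_j).
\]
Thus $\mathcal J:=t\mathcal I=\int\varrho\tr\mathsf B$ takes values in $[0,m]$, and
\begin{equation}\label{ent}
 2t\,\mathcal S'=\mathcal J=t\mathcal J'+\int\varrho\,|\mathsf B|^2 .
\end{equation}

Fix $z$ and $t\le1$. Let $x$ be one of the points $y_i$ nearest to $z$, and let $\Pi=\Pi_{x,\sqrt t}$. Since $|y_i-x|\le2|y_i-z|$, we may use \eqref{pair} with $R_i=\sqrt t+2|y_i-z|$. From $|\mathsf B-\Pi|^2\ge0$ we get
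\begin{align*}
 |\mathsf B|^2\ge2\tr(\Pi\mathsf B)-(m-d)&=m-d-\frac1t\sum_{i,j}w_iw_j|\Pi(y_i-y_j)|^2\\
 &\ge m-d-2\sum_iw_i\Big(\frac{R_i}{\sqrt t}\Big)^\Gamma\Theta(y_i,R_i).
\end{align*}
The last expression no longer involves $\Pi$. Multiply by $\varrho_t$, integrate, and substitute $z=y_i+\sqrt t\,\zeta$ in the $i$th term:
\[
 \int\varrho\,|\mathsf B|^2\ge m-d-\frac2k\sum_i\int\mathcal G_1(\zeta)(1+2|\zeta|)^\Gamma\,\Theta\big(y_i,\sqrt t(1+2|\zeta|)\big)\,d\zeta .
\]
For fixed $i$ and $\zeta$, the integral of the last factor with respect to $dt/t$ is at most $2\Gamma$. Dividing \eqref{ent} by $t$ and integrating over $[r^2,1]$, we obtain
\[
 \mathcal S(1)-\mathcal S(r^2)\ge(m-d)\log(1/r)-C(m,\Gamma).
\]
By Jensen's inequality, $\mathcal S(1)\le-\int\varrho_1\log\mathcal G_1\le C(m)$. By separation, $\varrho_{r^2}\le C(m)k^{-1}r^{-m}$, so $\mathcal S(r^2)\ge\log(kr^m)-C(m)$. Together these inequalities give $k\le Cr^{-d}$.

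If $d=0$, it follows that $E$ is finite. If $d\ge1$, the measure $\mathfrak m=\cH^d|_E$ is finite, and $\mathfrak m(B_\rho(y))\le C\rho^d$ for all $y$ and $\rho\le r_*$. Let
\[
 \mathfrak b(x,r)^2=r^{-d-2}\inf_P\int_{B_r(x)}\dist(y,P)^2\,d\mathfrak m(y),
\]
where $P$ ranges over affine $d$-planes. Take $P=y_2+\ker\Pi_{x,r}$, average over $y_2\in B_r(x)$ with respect to $\mathfrak m$, and use \eqref{pair} with $R_i=2r$. This gives $\mathfrak b(x,r)^2\le Cr^{-d}\int_{B_r(x)}\Theta(y,2r)\,d\mathfrak m(y)$. By Fubini's theorem,
\[
 \int\!\!\int_0^{r_*}\mathfrak b(x,r)^2\,\frac{dr}r\,d\mathfrak m(x)\le C\,\mathfrak m(E)<\infty .
\]
By the theorem of Azzam and Tolsa \cite[Theorem 1.1]{AT}, a finite measure $\mathfrak m$ is $d$-rectifiable if, at $\mathfrak m$-almost every point, its upper $d$-density is positive and finite and $\int_0^1\mathfrak b^2\,dr/r<\infty$. The density condition holds for the restriction of $\cH^d$ to a set of finite measure, so the proof is complete.
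\end{proof}

\section{Measure and rectifiability of the free boundary}

Assume Hypothesis \ref{H2}. For $x\in E$, $r\le r_1$ and $e\in\R^{n-1}$, define
\[
 Q_{x,r}(e)=\min_{\lambda\in\R}\int_{B_1^+}(e\cdot\nabla v_{x,r}-\lambda v_{x,r})^2 .
\]
This is a nonnegative quadratic form depending continuously on $(x,r)$. Let $q_1(x,r)\le\dots\le q_{n-1}(x,r)$ be its eigenvalues. For $0\le d\le n-2$ and $0<\eta\le r_1$, consider the compact set
\[
 E^d_\eta=\{x\in E:q_{d+1}(x,r)\ge\eta\text{ for all }r\le\eta\}.
\]

\begin{lemma}\label{strata}
The set $E^d_\eta$ satisfies the hypotheses of Lemma \ref{pack} with $m=n-1$ and $r_*=\eta$.
\end{lemma}

\begin{proof}
Let $\Pi_{x,r}$ be the projection onto the span of eigenvectors belonging to $q_{d+1},\dots,q_{n-1}$. Then $\eta|\Pi_{x,r}e|^2\le Q_{x,r}(e)$. Let $y_i\in E$ and $r+|y_i-x|\le R_i\le r_1$, and let $\lambda_i$ realize the minimum in $\Theta(y_i,R_i)$. We have
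\[
 (y_2-y_1)\cdot\nabla v-(\lambda_1-\lambda_2)v=\big[(z-y_1)\cdot\nabla v-\lambda_1v\big]-\big[(z-y_2)\cdot\nabla v-\lambda_2v\big].
\]
Since $B_r^+(x)\subset B_{R_i}^+(y_i)$, it follows that
\[
 \frac\eta{r^2}\,|\Pi_{x,r}(y_1-y_2)|^2\le2\sum_{i=1}^2\Big(\frac{R_i}r\Big)^n\frac{M(y_i,R_i)^2}{M(x,r)^2}\,\Theta(y_i,R_i).
\]
By doubling, $M(y_i,R_i)\le CM(x,2R_i)\le C(R_i/r)^CM(x,r)$. So \eqref{pair} holds for $R_i\le r_1$, with a constant multiple of $\Theta$ and a large $\Gamma\ge3$.

For $R>r_1$ we use the function $4/(r_1R)$ in place of $\Theta(y,R)$. If some $R_i>r_1$, the right-hand side of \eqref{pair} is then at least $4\ge|y_1-y_2|^2$. The integral bound follows from Corollary \ref{dini}.
\end{proof}

The next lemma plays the role of nondegeneracy. Of the boundary condition it uses only the sign, so it is unaffected by the strength of the rescaled penalty.

\begin{lemma}\label{nondeg}
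Let $x_j\in E\cap\Lambda(u)$, $x_j\to x_0$, $r_j\to0$, and suppose $v_j=v_{x_j,r_j}\to w$ as in \eqref{limit}. There are no constants $\lambda_i$ such that $\partial_iw=\lambda_iw$ in $B_1^+$ for all $i\le n-1$. Consequently, $E\cap\Lambda(u)\subset E^{n-2}_\eta$ for some $\eta>0$.
\end{lemma}

\begin{proof}
If such constants exist, then $w=e^{\lambda\cdot z'}\varphi(z_n)$ in $B_1^+$. By \eqref{limit}, $\varphi$ is a nonzero solution of a second order linear ordinary differential equation with constant coefficients. Hence $w$ has a strict sign in $B_{2\rho}^+$ for some $\rho\in(0,1/2)$. We assume $w<0$ there, the other case being symmetric. Then $v_j^+\to0$ uniformly on $\overline{B_\rho^+}$, by Lemma \ref{local}(a).

Let $A_j(z)=A(x_j+r_jz)$ and $\psi=|z'|^2-z_n-C'z_n^2$. If $C'$ is large, then $\dv(A_j\nabla\psi)\le-1$ in $B_1^+$ for large $j$. Choose $t_0\in(0,\rho)$ so that $\psi\ge\rho^2/2$ on $S_\rho^+\cap\{z_n\le t_0\}$. On $S_\rho^+\cap\{z_n\ge t_0\}$ we have $v_j\le-c<0$ for large $j$. Fix $\epsilon>0$ with $\epsilon\sup_{B_1^+}|\psi|<c$.

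For large $j$, the function $v_j-\epsilon\psi$ is then negative on $\overline{S_\rho^+}$. It is a subsolution in $B_\rho^+$ by \eqref{fM}, and it vanishes at the origin. So it attains a nonnegative maximum at some $z\in B_\rho'$. There $v_j(z)\ge\epsilon|z|^2\ge0$, and the boundary condition gives $\partial_nv_j(z)\ge0$. Thus $\partial_n(v_j-\epsilon\psi)(z)\ge\epsilon$, which is impossible at a maximum.

If the last assertion failed, there would be $x_j\in E\cap\Lambda(u)$ and $r_j\to0$ with $q_{n-1}(x_j,r_j)\to0$. The minimizing $\lambda$ in $Q_{x_j,r_j}(e_i)$ is bounded, by Corollary \ref{dini}. By weak lower semicontinuity, a subsequential limit $w$ would satisfy $\partial_iw=\lambda_iw$ in $B_1^+$ for all $i\le n-1$, which we have just excluded.
\end{proof}

\begin{corollary}\label{measure}
Under Hypothesis \ref{H2}, the set $E\cap\Lambda(u)$ satisfies \eqref{mb}.
\end{corollary}

\begin{proof}
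By Lemmas \ref{pack}, \ref{strata} and \ref{nondeg}, for $r\le\rho\le\eta$ the part of $E\cap\Lambda(u)$ in any ball of radius $\rho$ is covered by $C(\rho/r)^{n-2}$ balls of radius $r$. Both bounds in \eqref{mb} follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Since $A$ is Lipschitz and $u\not\equiv0$, interior unique continuation \cite{GL} shows that $u$ vanishes on no open subset of $B_1^+$. Hence $\omega(r)=\min_{x\in K}M(x,r)$ is positive and continuous, and $E=K$ satisfies Hypothesis \ref{H2} with $f=0$. Now apply Corollaries \ref{dini} and \ref{measure}. Doubling gives $\cN<\infty$ on $B_1'$, and \eqref{mb} shows that $\Lambda(u)$ has empty interior.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The set in (b) is compact and satisfies Hypothesis \ref{H2}. So (b) follows from Corollary \ref{measure}.

(a) Countably many of the sets $E$ in (b) cover $\Sigma^*$. Fix one of them and let $x\in E\cap\Sigma^*$. Blow-ups at $x$ exist, are nonzero by \eqref{limit}, and are homogeneous by Corollary \ref{dini}. By Lemma \ref{nondeg}, $x\in\Sigma^d$ for some $d\le n-2$.

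Suppose that $\liminf_{r\to0}q_{d+1}(x,r)=0$. Then some blow-up $w$ satisfies $e\cdot\nabla w=\lambda_ew$ in $B_1^+$ for $d+1$ orthonormal vectors $e\in\R^{n-1}$. The two sides have different degrees of homogeneity, so $e\cdot\nabla w=0$ in $\R^n_+$. This contradicts $x\in\Sigma^d$. Therefore $E\cap\Sigma^d\subset\bigcup_jE^d_{r_1/j}$, and this union is countably $d$-rectifiable by Lemmas \ref{pack} and \ref{strata}.

(c) Let $x_0\in\Sigma^*$ and $\cN(x_0)<\sigma<\kappa+1$, and put $\eps=\min\{1,\kappa+1-\sigma\}$. The inequalities of Lemma \ref{super} at a given center and radius use Hypothesis \ref{H2} only through \eqref{fH} at that center and radius. Now \eqref{fH} holds, with a uniform constant, at every center $x$ near $x_0$ and every small radius with $H(x,r)\ge r^{2\sigma}$. At almost all such radii, $\frac d{ds}\widehat N\ge0$ and
\[
 \frac{\dot H}{2H}\le\widehat N+C_4r^\eps(1+\widehat N).
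\]
By Corollary \ref{dini} with $E=\{x_0\}$, we can choose a small $r_2$ such that
\[
 H>r_2^{2\sigma},\qquad\widehat N+C_4r_2^\eps(1+\widehat N)<\sigma
\]
at center $x_0$ and radius $r_2$. By continuity the same holds at all centers $x$ in a compact neighborhood $K$ of $x_0$.

For such $x$, let $(r_3,r_2]$ be the largest interval on which $H>r^{2\sigma}$. There $\widehat N\le\widehat N(r_2)$, so $r^{-2\sigma}H$ is decreasing in $r$. This forces $r_3=0$. Hence $M(x,r)\ge cr^\sigma$ for all $x\in K$ and all small $r$, and Corollary \ref{measure} applies with $E=K$.
\end{proof}

\begin{remark}
If $A$ and $h$ are real analytic, the Cauchy--Kovalevskaya theorem gives local extensions $\widetilde h$ with $f=0$, as in \cite[Corollary 11.1]{DK}. Near a point of $\Sigma(u)$ we have $v\not\equiv0$, and the proof of Theorem \ref{thmA} applies. Thus $\Sigma(u)$ is rectifiable and satisfies \eqref{mb} locally, for every $p>1$.
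\end{remark}

\section{Points of noncritical frequency}

Away from the critical frequency, the boundary condition is a perturbation of the Neumann or the Dirichlet condition. Once the vanishing order is known to exist, Theorem \ref{thmC} follows from a Campanato iteration and the Whitney argument of Garofalo and Petrosyan \cite{GP}. See \cite{T} for the analogous result with the opposite sign.

\begin{proof}[Proof of Theorem \ref{thmC}]
Translate $x$ to the origin, and write $\|w\|_r=r^{-n/2}\|w\|_{L^2(B_r^+)}$. Let $j=\lfloor\nu\rfloor\le\kappa$, and fix
\[
 0<\alpha<\min\{j+1-\nu,\ |1-(2-p)\nu|\}.
\]
By Corollary \ref{dini} and Lemma \ref{local}, for every $\nu'<\nu$ and all small $r$,
\[
 \sup_{B_r^+}|v|+r\|\nabla v\|_r\le Cr^{\nu'} .
\]
In Steps 1 and 2 constants may depend on the point and on $\nu'$.

\emph{Step 1.} We claim that for each small $r$ there is a solution $w$ of $a^{ik}(0)\partial_{ik}w=0$ in $B_r$, even in $z_n$ if $\nu<\beta$ and odd if $\nu>\beta$, such that
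\begin{equation}\label{approx}
 \|v-w\|_r\le Cr^{\nu+\alpha}.
\end{equation}
Note that this operator commutes with reflection in $z_n$.

If $\nu<\beta$, let $w=v$ on $S_r^+$ and $\partial_nw=0$ on $B_r'$. Test both equations with $v-w$, and use the trace and Poincar\'e inequalities. This gives
\[
 \|v-w\|_r\le C\Big(r^2\|\nabla v\|_r+[f]_r+r\sup_{B_r'}|v|^{p-1}\Big)\le C\big(r^{\nu'+1}+r^{j+1}+r^{1+(p-1)\nu'}\big).
\]
Since $1+(p-1)\nu=\nu+|1-(2-p)\nu|$, we obtain \eqref{approx} by taking $\nu'$ close to $\nu$.

If $\nu>\beta$ and $k_\pm>0$, Lemma \ref{local}(c) gives $\epsilon:=\sup_{B_r'}|v|\le Cr^{(\nu'-1)/(p-1)}$. The function $\widetilde v=\operatorname{sgn}(v)(|v|-\epsilon)^+$ vanishes on $B_r'$. Let $w_1$ and $w$ solve $\dv(A\nabla w_1)=0$ and $\dv(A(0)\nabla w)=0$ in $B_r^+$, both with boundary values $\widetilde v$. The maximum principle \cite[Theorem 8.16]{GT} gives $|v-w_1|\le\epsilon+C[f]_r$. The energy estimate gives
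\[
 \|w-w_1\|_r\le Cr^2\|\nabla w_1\|_r\le Cr^2\|\nabla v\|_r .
\]
Since $\frac{\nu-1}{p-1}-\nu=\frac{(2-p)\nu-1}{p-1}>\alpha$, we again obtain \eqref{approx}.

\emph{Step 2.} Let $\mathcal P$ be the space of polynomial solutions of $a^{ik}(0)\partial_{ik}P=0$ of degree at most $j$ and of the relevant parity. Put $\mathcal E(r)=\min_{P\in\mathcal P}\|v-P\|_r$. If $P$ realizes this minimum, the Taylor polynomial of $w-P$ of degree $j$ belongs to $\mathcal P$. Interior estimates for $w-P$ and \eqref{approx} therefore give
\[
 \mathcal E(tr)\le Ct^{j+1}\mathcal E(r)+C(t)\,r^{\nu+\alpha}\qquad(0<t\le1/2).
\]
As $\nu+\alpha<j+1$, iteration with a small fixed $t$ yields $\mathcal E(r)\le Cr^{\nu+\alpha}$. As $\nu+\alpha>j$, the optimal polynomials at dyadic radii converge, and their limit $P_x\in\mathcal P$ satisfies
\[
 \|v-P_x\|_r\le Cr^{\nu+\alpha}.
\]
Since $\log\|v\|_r/\log r\to\nu$, the polynomial $P_x$ is nonzero and its lowest order part has degree $\nu$. So $\nu=j$ is an integer and $P_x$ is homogeneous. The unique blow-up is $P_x/\|P_x\|_1$. Moreover, $\alpha$ may be any number in the range stated in the theorem.

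\emph{Step 3.} We return to the original coordinates. The set $\Sigma^d_\nu$ is the union of the sets $E_i$, $i\in\mathbb N$, of those of its points $x$ for which $|x|\le1-1/i$, $\|P_x\|_1\le i$, and $\|v(x+\cdot)-P_x\|_r\le i\,r^{\nu+\alpha}$ for all $r\le1/i$.

Let $x,y\in E_i$ with $r=|x-y|\le1/(2i)$. The triangle inequality gives $\|P_x(y-x+\cdot)-P_y\|_r\le Cr^{\nu+\alpha}$. By the equivalence of norms on polynomials of degree at most $\nu$,
\[
 |\partial^{\mathbf a}P_x(y-x)-\partial^{\mathbf a}P_y(0)|\le C|x-y|^{\nu+\alpha-|\mathbf a|}\qquad(|\mathbf a|\le\nu).
\]
For $|x-y|>1/(2i)$ this holds because the $P_x$ are bounded. These jets extend to $\overline{E_i}$ by uniform continuity. Whitney's theorem \cite[Ch.~VI, Theorem 4]{St} then gives $\Xi\in C^{\nu,\alpha}(\R^n)$ with $\partial^{\mathbf a}\Xi(x)=\partial^{\mathbf a}P_x(0)$ for $x\in E_i$ and $|\mathbf a|\le\nu$.

The map $x'\mapsto(\partial^{\mathbf a}\Xi(x',0))_{|\mathbf a|=\nu-1}$ is of class $C^{1,\alpha}$ and vanishes on $E_i$. At $x\in E_i$, the kernel of its differential is $\{e\in\R^{n-1}:e\cdot\nabla P_x\equiv0\}$, which has dimension $d$. Choose $n-1-d$ components with independent differentials. By the implicit function theorem, $E_i$ lies in a $d$-dimensional $C^{1,\alpha}$ submanifold near $x$. Countably many such neighborhoods cover $E_i$, which completes the proof.
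\end{proof}

\end{document}
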